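\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{HMNY}{Theorem (Hout--Miyahara--Newland--Yattselev)}
\newtheorem{RHP}{Riemann-Hilbert Problem}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vk}{\varkappa}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Autocorrelation function of the critical transverse Ising chain]{The constant term and temperature-uniform asymptotics of the autocorrelation function of the critical transverse Ising chain}
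\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the constant left undetermined in the long-time asymptotics of the autocorrelation function of the transverse Ising chain at the critical magnetic field, and we obtain an expansion to all orders. With two explicit correction terms, the formula holds uniformly down to zero temperature, and at high temperature as long as $\ln(1/\beta)\le t^{1/2-\delta}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The transverse Ising chain at the critical magnetic field has the Hamiltonian
\[
\mathcal H=-\frac12\sum_{l\in\mathbb Z}\big(\sigma_l^x\sigma_{l+1}^x+\sigma_l^z\big).
\]
Its autocorrelation function $\chi(t)=\chi_\beta(t)$ is the thermal average of $e^{\ic\mathcal Ht}\sigma_0^xe^{-\ic\mathcal Ht}\sigma_0^x$ at inverse temperature $\beta$. By the work of McCoy, Perk and Shrock \cite{MPS},
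\begin{equation}\label{chi}
\chi(t)=e^{-t^2/2}\det(\mathcal I-\mathcal K_t),\qquad K_t(z,w)=g(z)\frac{\sin(\ic t(z-w))}{\pi(z-w)},
\end{equation}
where $\mathcal K_t$ is the operator on $L^2(-1,1)$ with kernel $K_t$, and $g(z)=\tanh(\beta\sqrt{1-z^2})$. We take \eqref{chi} as the definition of $\chi$ for all complex $t$.\footnote{The opposite sign in the time evolution conjugates the correlation function. The function \eqref{chi} is the one analyzed in \cite{HMNY}.} We write $\chi_\infty$ when $g\equiv1$. The operator $\mathcal K_t$ is integrable in the sense of \cite{IIKS90,Deift}, so the following problem has a unique solution whenever $\chi(t)\neq0$.

\begin{RHP}\label{rhpPsi}
Find a $2\times2$ matrix function $\Psi(z)$ such that
\begin{enumerate}
\item $\Psi$ is analytic and bounded in $\C\setminus[-1,1]$;
\item on $(-1,1)$, oriented to the right,
\[
\Psi_+=\Psi_-(I+g\mathsf N),\qquad \mathsf N(z)=\mat{1}{-e^{2zt}}{e^{-2zt}}{-1};
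\]
\item $\Psi(z)=I+z^{-1}\Psi_1+\OO(z^{-2})$ as $z\to\infty$.
\end{enumerate}
\end{RHP}

One then has, see \cite{DZ,HMNY},
\begin{equation}\label{dtPsi}
\partial_t\ln\chi=-t-2[\Psi_1]_{11}.
\end{equation}
Set
\[
\ell=\frac1\pi\int_{-1}^1\ln|\tanh\beta s|\,ds,\qquad \vk=\frac1\pi\ln\coth\beta .
\]
Deift and Zhou \cite{DZ} proved that $\chi(t)=\exp[\ell t+\OO(\ln t)]$. In answer to a question of Deift, this was recently sharpened in \cite{HMNY}.

\begin{HMNY}
For each $\beta\in(0,\infty)$ there is a constant $C$ such that
$\chi(t)=\exp\big[\ell t+\tfrac12\vk^2\ln t+C+\OO(t^{-1/4})\big]$ as $t\to\infty$.
\end{HMNY}

The identity \eqref{dtPsi} cannot detect $C$, and its value is left open in \cite{HMNY}.

Similar constants have been studied for other free-fermion models. For the XX chain, the decay rate and the power of $t$ are due to Its, Izergin, Korepin and Slavnov \cite{IIKS93}. The constant in the spacelike regime was found in \cite{GKS}, and \cite{ZNIG} treats the timelike regime by effective form factors. The closest result known to us is that of G\"ohmann, Kozlowski and Minin \cite{GKM}. They compute the constant, in terms of the Barnes function, for a class of kernels on the real line with one stationary point that arises from the Bose gas; see also \cite{Gam}. That class does not contain \eqref{chi}. At zero temperature, long-time expansions of $\chi_\infty$ are given in \cite{MPS,PAY}.

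To state our results, let $G$ be the Barnes function, $\zeta$ the Riemann zeta function, and
\[
c_0=\frac1{12}\ln2+3\zeta'(-1),\qquad \rho(u)=\frac{2u}{\sinh 2u}.
\]
Define
\begin{multline}\label{C}
C(\beta)=c_0+\frac14\ln\frac{2\pi}\beta+\frac{\ic\beta\ell}2+\frac{\vk^2}2\ln8+\ln|G(1+\ic\vk)|\\
+\frac2{\pi^2}\int_\beta^\infty\ln\coth v\int_0^v\frac{\rho(u)-\rho(v)}{v^2-u^2}\,du\,dv
\end{multline}
and
\begin{equation}\label{Theta}
\Theta(t)=2t-\vk\ln(8t)-\frac\pi4+\arg\Gamma(1+\ic\vk)-\frac2\pi\int_0^1\ln\Big(\frac{\tanh\beta}{\tanh\beta s}\Big)\frac{ds}{1-s^2}.
\end{equation}

\begin{theorem}\label{thm1}
Fix $\beta\in(0,\infty)$. Then
\[
\chi(t)=\exp\Big[\ell t+\frac{\vk^2}2\ln t+C(\beta)+\sqrt{\frac{\vk}{2t}}\,\cos\big(\Theta(t)+\ic\beta\big)+\mathcal R(t)\Big],
\]
where $\mathcal R(t)=\OO(t^{-1+\eps})$ as $t\to\infty$ for every $\eps>0$. More precisely, there are polynomials $P_{k,j}$, depending on $\beta$, such that for every $n\geq2$
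\[
\mathcal R(t)=\sum_{k=2}^{n-1}t^{-k/2}\sum_{\substack{|j|\le k\\ j\equiv k\ (\mathrm{mod}\ 2)}}P_{k,j}(\ln t)\,e^{\ic j\Theta(t)}+\OO\big(t^{-n/2+\eps}\big).
\]
\end{theorem}

Since $|\cos(\Theta+\ic\beta)|\geq\sinh\beta$, the error term in the theorem of \cite{HMNY} has exact order $t^{-1/2}$. In the next theorem the temperature may vary with $t$.

\begin{theorem}\label{thm2}
For each $\eps\in(0,\frac12)$ there is $t_0$ such that, for all $t\geq t_0$ and all $\beta\in(0,\infty)$ with $(1+\vk)^2\le t^{1-\eps}$,
\begin{multline}\label{main}
\chi(t)=\exp\Big[\ell t+\frac{\vk^2}2\ln t+C(\beta)-\frac14\ln\big(1-e^{-2\pi t/\beta}\big)-\frac{\vk^3}{8t}\\
+\sqrt{\frac{\vk}{2t}}\,\cos\big(\Theta(t)+\ic\beta\big)+\OO\Big(\frac{(1+\vk)^2}{t^{1-\eps}}\Big)\Big].
\end{multline}
The implied constant depends only on $\eps$.
\end{theorem}

Since $\vk e^{2\beta}=\OO(1+\vk)$, the cosine term is $\OO(\sqrt{(1+\vk)/t})$ for all $\beta$. Theorem~\ref{thm2} therefore has the following consequences.

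\begin{enumerate}
\item Letting $\beta\to\infty$ at fixed $t$ recovers the zero temperature behavior
\[
\chi_\infty(t)=e^{c_0}(\ic t)^{-1/4}\Big(1+\frac{e^{-2\ic t+\pi\ic/4}}{2\sqrt{\pi t}}+\OO(t^{-1+\eps})\Big).
\]
\item If $t\to\infty$ with $t/\beta$ bounded, then
\[
\chi(t)\sim e^{c_0-\pi\ic/8}\Big(\frac{\pi}{\beta\sinh(\pi t/\beta)}\Big)^{1/4}.
\]
This is the crossover predicted by conformal field theory \cite{Sachdev}.
\item Let $t\to\infty$ with $\vk\le t^{1/2-\delta}$ for some $\delta>0$. Then $\chi(t)\sim t^{\vk^2/2}e^{\ell t+C(\beta)}$ if and only if $\beta=o(t)$ and $\vk^3=o(t)$. Here $\vk\sim\frac1\pi\ln(1/\beta)$ as $\beta\to0$. A cubic range of the same kind occurs for the thinned sine kernel \cite{BDIK}.
\end{enumerate}
We do not treat still higher temperatures, where the transition to the Gaussian $\chi_0(t)=e^{-t^2/2}$ takes place.

The passage to the unit circle, the lenses and the basic form of the global parametrix come from \cite{DZ,HMNY}. Exact local parametrices with a variable exponent were used in \cite{KKMST,Koz,GKM}. We add three ingredients. First, $(\beta\partial_\beta+t\partial_t)\ln\chi$ is determined by the solution at a single stationary point (Lemma~\ref{lem:diff}); this gives $C'(\beta)$. Second, a parametrix made of Legendre functions makes the analysis uniform as $\beta\to\infty$. This fixes the constant of integration in terms of the Widom--Dyson constant $c_0$. Third, small $t$-dependent changes in the scalar factor and in the local variable control the limit $\beta\to0$.

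\section{Deformation of RHP~\ref{rhpPsi} and Differential Identities}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
\jj=\ic\sigma_2=\mat01{-1}0,\qquad x=\frac{w+w^{-1}}2,\qquad z=\frac{w-w^{-1}}{2\ic},\qquad h=\tanh\beta x.
\]
Functions of $x$ are also regarded as functions of $w$. Define
\[
M(w)=\begin{cases}\Psi(z(w))\,e^{\ic t\sigma_3/w},&|w|>1,\\ \Psi(z(w))\,e^{-\ic tw\sigma_3}\,\jj,&|w|<1.\end{cases}
\]
Orient the unit circle $S^1$ counterclockwise. The map $z(w)$ sends its right half onto $[-1,1]$, with $g=h$. It sends the left half onto the reversed interval, with $g=-h$. Since $\mathsf N^2=0$, the jump of $\Psi(z(w))$ is $I+h\mathsf N$ on all of $S^1$. Hence $M$ solves the following problem.

\begin{RHP}\label{rhpM}
Find a $2\times2$ matrix function $M(w)$ such that
\begin{enumerate}
\item $M$ is analytic and bounded in $\C\setminus S^1$;
\item $M_+=M_-J$ on $S^1$, where
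\[
J(x)=\mat{h}{(1+h)e^{-2\ic tx}}{-(1-h)e^{2\ic tx}}{h};
\]
\item $M(w)=I+w^{-1}M_1+\OO(w^{-2})$ as $w\to\infty$.
\end{enumerate}
\end{RHP}

Here $M_1=2\ic\Psi_1+\ic t\sigma_3$. Since $\det J=1$, the solution is unique, $\det M=1$ and $\tr M_1=0$. Since $J$ is analytic near $S^1$, so are $M_\pm$. The relations $\sigma_1J(-x)\sigma_1=-J(x)$ and $\sigma_3J\sigma_3=J^{-1}$, together with uniqueness, give
\begin{gather}
M(w)=\operatorname{sgn}(|w|-1)\,\sigma_1M(-w)\sigma_1,\label{sym1}\\
\sigma_3M(1/w)\sigma_3=\sigma_3M(0)\sigma_3\,M(w).\label{sym3}
\end{gather}

\begin{lemma}\label{lem:diff}
Whenever $\chi(t)\ne0$,
\begin{gather}
\partial_t\ln\chi=\ic[M_1]_{11},\label{dt}\\
(\beta\partial_\beta+t\partial_t)\ln\chi=\tfrac12\tr\Big[\big(M_-'(1)M_-(1)^{-1}\big)^2\Big].\label{scal}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{dt} restates \eqref{dtPsi}. Put $\mathcal B=M^{-1}M'$ and consider the Malgrange form (cf.\ \cite{Ber})
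\[
\omega(\partial)=\frac1{2\pi\ic}\oint_{S^1}\tr\big(\mathcal B_-\,\partial J\,J^{-1}\big)\,dw .
\]
We first show that $\partial\ln\chi=\frac12\omega(\partial)$ for $\partial=\partial_\beta$ and $\partial=\partial_t$. We shall use three times that $\oint F(x)\,dx=0$ for every $F$ analytic near $[-1,1]$.

By the resolvent formula for integrable operators \cite{IIKS90,Deift}, the kernel of $(\mathcal I-\mathcal K_t)^{-1}\mathcal K_t$ on the diagonal is $\frac{\ic g}{2\pi}\big(2t+\tr(\Psi_\pm^{-1}\Psi_\pm'\mathsf N)\big)$, with either sign. Since $\partial_\beta\mathcal K_t=(\partial_\beta g/g)\mathcal K_t$,
\[
\partial_\beta\ln\chi=\frac1{4\pi\ic}\oint\partial_\beta h\,\big(2t+\tr(\Psi^{-1}\Psi'\mathsf N)\big)z'(w)\,dw .
\]
On the other hand, the definition of $M$ gives
\[
\tfrac12\omega(\partial_\beta)=\frac1{4\pi\ic}\oint\partial_\beta h\,\big(z'(w)\tr(\Psi^{-1}\Psi'\mathsf N)-2\ic tw^{-2}\big)\,dw .
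\]
These agree because $2tz'+2\ic tw^{-2}=-2\ic tx'$.

Next, $\partial_tJ=-\ic x[\sigma_3,J]$ and $\mathcal B_+=J^{-1}\mathcal B_-J+J^{-1}J'$. Therefore
\[
\omega(\partial_t)=\frac1{2\pi\ic}\oint(-\ic x)\tr\big((\mathcal B_--\mathcal B_++J^{-1}J')\sigma_3\big)\,dw .
\]
The term with $J^{-1}J'$ integrates to zero. We have $\mathcal B\sim-M_1/w^2$ at infinity, and $\mathcal B(0)=\sigma_3M_1\sigma_3$ by \eqref{sym3}. Thus each of the other two terms contributes $\ic[M_1]_{11}$, as required.

Now $J$ depends on $\beta,t,x$ only through $\beta x$ and $tx$. Hence
\[
(\beta\partial_\beta+t\partial_t)J=\mathsf v\,J',\qquad \mathsf v=\frac x{x'}=\frac{w(w^2+1)}{w^2-1}.
\]
Squaring the jump relation for $\mathcal B$ gives
$2\tr(\mathcal B_-J'J^{-1})=\tr\mathcal B_+^2-\tr\mathcal B_-^2-\tr[(J^{-1}J')^2]$. It follows that
\[
(\beta\partial_\beta+t\partial_t)\ln\chi=\frac1{8\pi\ic}\oint\mathsf v\,\Big(\tr\mathcal B_+^2-\tr\mathcal B_-^2-\tr[(J^{-1}J')^2]\Big)dw,
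\]
where we integrate over a circle slightly larger than $S^1$. The third term has the form $F(x)\,dx$. The second is analytic outside and is $\OO(w^{-3})$. The first has poles only at $\pm1$, where $\mathsf v$ has residue $1$. So the right-hand side is $\frac14\big(\tr\mathcal B_+^2(1)+\tr\mathcal B_+^2(-1)\big)$. The two values coincide by \eqref{sym1}, and they equal $\tr\mathcal B_-^2(1)$ because $J'=0$ at $w=1$.
\end{proof}

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(a)] For real $t$ we have $\chi(t)\neq0$ and $\chi(-t)=\overline{\chi(t)}$.
\item[(b)] There is an absolute constant $c$ with $|\chi_\beta(t)|\le e^{c(1+|t|^2)}$ on $\C$, and $\chi_\beta(t)\to\chi_\infty(t)$ as $\beta\to\infty$.
\item[(c)] $|\chi(-t-\ic\beta)|=|\chi(t)|$ on $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\mathcal K_t=\ic g\mathcal S_t$, where $\mathcal S_t$ is real, symmetric and odd in $t$. The determinant equals $\det(\mathcal I-\ic\sqrt g\,\mathcal S_t\sqrt g)$, and both claims follow.

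(b) Write $K_t(z,w)=\frac{\ic g(z)}{2\pi}\int_{-t}^te^{sz}e^{-sw}ds$ and expand $e^{sz}$. Then $\mathcal K_t$ is a sum of rank one operators with norms at most $a_j=|t|^{j+1}e^{|t|}/j!$, $j\geq0$. The determinant is bounded by $\prod_j(1+a_j)\le e^{c(1+|t|^2)}$. As $\beta\to\infty$, multiplication by $g$ tends strongly to the identity, so $\mathcal K_t$ converges in trace norm.

(c) Since $(1+h)e^{-2\beta x}=1-h$, the substitution $t\mapsto-t-\ic\beta$ conjugates $J$, and hence $M$, by $\sigma_2$. It therefore changes the sign of $[M_1]_{11}$. By \eqref{dt}, the ratio $\chi(-t-\ic\beta)/\chi(t)$ is constant. The substitution is an involution, so the constant is $\pm1$.
\end{proof}

From now on $t>0$, and $\ln\chi$ is the branch that is continuous in $(t,\beta)$ and vanishes at $t=0$.

\section{Global Parametrix}

Fix $\eps\in(0,\frac12)$ and assume that
\begin{equation}\label{range}
t\geq t_0,\qquad \kk:=1+\vk\le t^{(1-\eps)/2}.
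\end{equation}
Unless we say otherwise, $t_0$, $c>0$ and all implied constants depend only on $\eps$. Our small parameter is
\[
\lambda=\kk^{1/2}\,t^{-1/2+\eps/4}\le t^{-1/4}.
\]

For $\re x>0$ let $\nu(x)=\frac1{\pi\ic}\ln h$, with the principal branch. Then
\begin{equation}\label{nu}
\nu(1)=\ic\vk,\qquad x\nu'(x)=\frac{\rho(\beta x)}{\pi\ic},\qquad|\nu'(x)|\le\frac1{\pi\re x}.
\end{equation}
In particular $\nu=\ic\vk+\OO(1)$ and $|h|\asymp e^{-\pi\vk}$ on compact subsets of $\{\re x>0\}$. With $r=\eps/4$ we also have $|\nu-\ic\vk|\le\eps/8$ for $|x-1|\le r$.

Let $\D_{\pm1}=\{w:|x\mp1|<r\}$. Let $\D_{\pm\ic}\ni\pm\ic$ be the two components of the preimage of the square $\Pi=\{|\re x|<\frac12,\ |\im x|<\frac12\}$. The lenses form the set
\[
\Omega=\{w:\ \tfrac12<|\re x|<1,\ |\im x|<\tfrac12\}.
\]
The contour $\Sigma$ consists of $\partial\D_{\pm1}$ and $\partial\D_{\pm\ic}$, oriented clockwise, together with $\partial\Omega\setminus(\D_1\cup\D_{-1})$.

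The jump matrix factors as $J=Lh^{\sigma_3}U=Uh^{-\sigma_3}L$, where
\[
L=\mat10{-\frac{1-h}he^{2\ic tx}}1,\qquad U=\mat1{\frac{1+h}he^{-2\ic tx}}01 .
\]
Put $\Lambda=I$ outside $\Omega$. In $\Omega$ put $\Lambda=L^{\pm1}$ if $\im x>0$ and $\Lambda=U^{\pm1}$ if $\im x<0$, with the upper sign for $|w|>1$ and the lower sign for $|w|<1$. Define
\begin{gather*}
d_0(x)=\exp\Big(\frac1{2\pi\ic}\int_{-1}^1\frac{\ln|\tanh\beta s|}{x-s}\,ds\Big),\qquad
d(x)=d_0(x)\exp\Big(-\frac{\ic\vk^2}{4t-\vk}\,\frac x{x^2-1}\Big),\\
N_0(w)=\frac1{\sqrt{w^2+1}}\mat w1{-1}w,\qquad N=N_0\,d^{\sigma_3},\qquad P^{(gl)}=N\Lambda^{-1}.
\end{gather*}
The square root behaves like $w$ at infinity and is cut along the left half of $S^1$. The second factor in $d$ is needed only when $\vk$ is large.

On $(-1,1)$ we have $d(x-\ic0)=d(x+\ic0)|h|$. Hence $N_+=N_-h^{\sigma_3}$ on the upper half of $S^1$ and $N_+=N_-h^{-\sigma_3}$ on the lower half. So $P^{(gl)}$ has the jump $J$ on the part of $S^1$ outside the four domains $\D_{\pm1},\D_{\pm\ic}$. It has the symmetry \eqref{sym1}, since $d(-x)=1/d(x)$. At infinity $N=I+w^{-1}N_1+\OO(w^{-2})$, where
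\begin{equation}\label{N1}
\ic[N_1]_{11}=\ell+\frac{2\vk^2}{4t-\vk}.
\end{equation}
The matrix $N_0$ commutes with $\jj$, and for $w=e^\theta$
\begin{equation}\label{N0}
N_0\sigma_3N_0^{-1}=\frac{\sigma_3\sinh\theta-\sigma_1}{\cosh\theta},\quad
N_0\sigma_1N_0^{-1}=\frac{\sigma_1\sinh\theta+\sigma_3}{\cosh\theta},\quad
N_0'N_0^{-1}=-\frac{\jj}{1+w^2}.
\end{equation}
For $\re x>0$ we can write
\begin{equation}\label{S}
d_0^2=\Big(\frac{x+1}{x-1}\Big)^{\nu(x)}e^{-S(x)},\qquad S(x)=2x\int_0^1\frac{\nu(x)-\nu(s)}{x^2-s^2}\,ds .
\end{equation}
By \eqref{nu}, $S$ is analytic and locally bounded in $\{\re x>0\}$, uniformly in $\beta$. Thus $\ln d=\OO(\kk)$ on $\Sigma$: use \eqref{S} and oddness where $|\re x|\geq\frac12$, and the definition of $d_0$ elsewhere. Since $\kk\le t^{1/2}$, at the points of $\Sigma$ with $|\re x|\geq\frac12$ we obtain
\begin{equation}\label{lens}
\begin{aligned}
NLN^{-1}&=I+\OO(e^{-ct})&&\text{if }\im x\geq r/2,\\
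NUN^{-1}&=I+\OO(e^{-ct})&&\text{if }\im x\le-r/2 .
\end{aligned}
\end{equation}

\section{Local Parametrices}

We construct matrices $P^{(1)}$ in $\D_1$ and $P^{(\ic)}$ in $\D_\ic$ that are bounded, have determinant one, are analytic off $S^1$, and have exactly the jump $J$ on $S^1$. The parametrices $P^{(-1)}$ and $P^{(-\ic)}$ are then defined by the symmetry \eqref{sym1}.

\subsection{Parabolic Cylinder Model Problem}

In this subsection $\nu$ and $b_\pm$ are constants with $|\re\nu|<1$ and $b_+b_-=1-h^2$, where $h=e^{\pi\ic\nu}$. Put
\begin{equation}\label{pq}
p=-\frac{b_+\Gamma(1-\nu)}{\sqrt{2\pi}},\qquad q=\frac{b_-\Gamma(1+\nu)}{\ic\sqrt{2\pi}\,h},
\end{equation}
so that $pq=\nu$. In terms of the parabolic cylinder functions $D_\gamma$, let
\[
\Xi(\xi)=\mat{e^{\pi\ic\nu/2}D_{-\nu}(\ic\xi)}{pD_{\nu-1}(\xi)}{\ic qe^{\pi\ic\nu/2}D_{-\nu-1}(\ic\xi)}{D_\nu(\xi)}.
\]
The recurrences $D_\gamma'=-\frac\xi2D_\gamma+\gamma D_{\gamma-1}=\frac\xi2D_\gamma-D_{\gamma+1}$ show that $\Xi(\xi)$ and $\sigma_3\Xi(-\xi)\sigma_3$ both solve
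\begin{equation}\label{ode}
\Xi'=\mat{\xi/2}{-p}{q}{-\xi/2}\Xi .
\end{equation}
From $D_\gamma(0)=2^{\gamma/2}\sqrt\pi/\Gamma(\frac{1-\gamma}2)$ we find at $\xi=0$
\[
\Xi_{11}\Xi_{22}=\tfrac{h+1}2,\quad\Xi_{12}\Xi_{21}=\tfrac{h-1}2,\quad\Xi_{12}\Xi_{22}=-\tfrac{b_+}2,\quad\Xi_{11}\Xi_{21}=\tfrac{b_-}2 .
\]
Consequently $\det\Xi=1$ and
\begin{equation}\label{conn}
\sigma_3\Xi(-\xi)\sigma_3=\Xi(\xi)\mat h{b_+}{-b_-}h .
\end{equation}

Write $D_\gamma(\xi)=\xi^\gamma e^{-\xi^2/4}F_\gamma(\xi)$ for $\re\xi\geq0$. Let $\Lambda_0$ equal $\left(\begin{smallmatrix}1&b_+/h\\0&1\end{smallmatrix}\right)$, $I$, or $\left(\begin{smallmatrix}1&0\\-b_-/h&1\end{smallmatrix}\right)$ when $\arg\xi$ lies in $(-\frac{3\pi}4,-\frac\pi2)$, $(-\frac\pi2,0)$, or $(0,\frac\pi4)$, respectively. By \eqref{conn}, a column of $\Xi$ that is changed by $\Lambda_0$ becomes the corresponding column of $h^{-1}\sigma_3\Xi(-\xi)\sigma_3$. Hence in all three sectors
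\begin{equation}\label{Z}
\Xi\Lambda_0=Z\,\xi^{-\nu\sigma_3}e^{\xi^2\sigma_3/4},\qquad
Z=\mat{F_{-\nu}(\pm\ic\xi)}{p\,\xi^{-1}F_{\nu-1}(\pm\xi)}{q\,\xi^{-1}F_{-\nu-1}(\pm\ic\xi)}{F_\nu(\pm\xi)},
\end{equation}
where each sign is chosen to put the argument in the right half-plane.

We need $F_\gamma$ also for large $\gamma$. Olver's error bounds \cite[\S13.7(ii) and (12.7.14)]{DLMF} give, for $\re\xi\geq0$ and $(1+|\gamma|)/|\xi|$ smaller than an absolute constant,
\begin{equation}\label{olver}
F_\gamma(\xi)=\sum_{s=0}^{n-1}\frac{(-1)^s(-\gamma)_{2s}}{s!\,(2\xi^2)^s}+\OO_n\Big(\frac{(1+|\gamma|)^{2n}}{|\xi|^{2n}}\Big).
\end{equation}
The formal logarithm of this series is $-\sum_{s\geq1}g_s\xi^{-2s}/(2s)$. Here the Riccati equation for $D_\gamma'/D_\gamma$ gives
\[
g_0=\gamma,\qquad g_{s+1}=\sum_{i+j=s}g_ig_j-(2s+1)g_s .
\]
So $g_s$ has degree at most $s+1$ in $\gamma$, with $g_1=\gamma(\gamma-1)$ and $g_2=(2\gamma-3)g_1$. Taking $n\geq2/\eps$ and using \eqref{range}, we obtain for $\gamma=\OO(\kk)$ and $|\xi|^2\asymp t$
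\begin{equation}\label{lnF}
\ln F_\gamma(\xi)=-\frac{\gamma(\gamma-1)}{2\xi^2}-\frac{\gamma^3}{2\xi^4}+\OO(\kk^2t^{-2}).
\end{equation}

\subsection{Local Parametrices at $w=\pm1$}

In $\D_1$ let $y=(w-1)/\sqrt w$, so that $y^2=2(x-1)$, and put
\[
T(x)=t-\frac\vk2\,\frac{\ln\frac{x+1}2}{x-1},\qquad\alpha=e^{-\pi\ic/4}\sqrt{2T},\qquad\xi=\alpha y .
\]
Note that $T(1)=t-\vk/4$. The map $y\mapsto y\sqrt{T/t}$ is odd, real and close to the identity. So $|w|>1$ corresponds to $\arg\xi\in(-\frac{3\pi}4,\frac\pi4)$. We use the model with the variable parameters $\nu=\nu(x)$ and
\[
b_\pm=(1\pm h)e^{\mp(2\ic tx+\xi^2/2)}=(1\pm h)e^{\mp2\ic t}\Big(\frac{x+1}2\Big)^{\mp\ic\vk}.
\]
The function
\[
\varrho=\nu\ln\frac Tt-\frac{2\ic\vk^2}{4t-\vk}\,\frac x{x^2-1}-\frac{\nu^2}{\xi^2}
\]
is analytic in $|x-1|\le r$, because the poles at $x=1$ cancel. By the maximum principle, $|\varrho|+t|\partial_t\varrho|=\OO(\kk^2/t)$ there. It follows from \eqref{S} that the function $\mu=d\,\xi^\nu e^{-\nu^2/(2\xi^2)}$, defined first for $|w|>1$, extends to a nonvanishing analytic function of $x$ in this disk. Set
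\begin{equation}\label{P1}
P^{(1)}=\begin{cases}N_0\,\mu^{\sigma_3}\,\Xi(\xi)\,e^{-\xi^2\sigma_3/4},&|w|>1,\\ N_0\,\mu^{\sigma_3}\,\sigma_3\Xi(-\xi)\sigma_3\,e^{-\xi^2\sigma_3/4},&|w|<1.\end{cases}
\end{equation}
By \eqref{conn}, its jump is $J$.

The functions $\tilde p=p\mu^2$ and $\tilde q=q\mu^{-2}$ are given by
\begin{equation}\label{pt}
\begin{gathered}
\tilde p=-\frac{(1+h)\Gamma(1-\nu)}{\sqrt{2\pi}\,e^{\pi\ic\nu/2}}\,X,\qquad
\tilde q=\frac{(1-h)\Gamma(1+\nu)}{\ic\sqrt{2\pi}\,e^{\pi\ic\nu/2}}\,X^{-1},\\
X=e^{-2\ic t}(8t)^\nu\Big(\frac{x+1}2\Big)^{\nu-\ic\vk}e^{\varrho-S}.
\end{gathered}
\end{equation}
Stirling's formula gives $\Gamma(1\pm\nu)e^{-\pi\ic\nu/2}=\OO(\kk^{1/2+\eps/8})$. Therefore, in $|x-1|\le r$,
\begin{equation}\label{slow}
|F|+t|\partial_tF|=\OO(\lambda)\qquad\text{for }F=\tilde pe^{\ic\Theta}/\alpha\text{ and }F=\tilde qe^{-\ic\Theta}/\alpha .
\end{equation}

\begin{lemma}\label{lem:match1}
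Let $W=\left(\begin{smallmatrix}0&\tilde p\\\tilde q&0\end{smallmatrix}\right)$. On $\partial\D_1$ we have $P^{(1)}(P^{(gl)})^{-1}=I+E_1+E_2+E_3+\OO(\lambda^4)$, where $E_k=\OO(\lambda^k)$ and
\begin{gather*}
E_1=N_0\frac W\xi N_0^{-1},\qquad E_2=N_0\Big(\frac\nu{2\xi^2}I+\frac{\nu^3}{2\xi^4}\sigma_3\Big)N_0^{-1},\\
E_3=N_0\frac W\xi\Big(\frac{3\nu}{2\xi^2}I+\Big(\frac1{\xi^2}+\frac{\nu^3}{2\xi^4}\Big)\sigma_3\Big)N_0^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $|w|>1$. We have $e^{-\xi^2\sigma_3/4}\Lambda=\Lambda_0e^{-\xi^2\sigma_3/4}$, except on short arcs near $\re x=1$, where \eqref{lens} controls the discrepancy. By \eqref{Z} and the definition of $\mu$,
\begin{equation}\label{exact}
P^{(1)}(P^{(gl)})^{-1}=N_0\,\mu^{\sigma_3}\,Z\,e^{-\nu^2\sigma_3/(2\xi^2)}\,\mu^{-\sigma_3}N_0^{-1}\big(I+\OO(e^{-ct})\big).
\end{equation}
Now insert \eqref{lnF}. The terms $\nu^2/\xi^2$ cancel in all four entries. The remaining exponents are $\OO(\kk/t+\kk^3/t^2)=\OO(\kk/t)$, and expanding the exponentials gives the claim. The substitution $w\mapsto1/w$ fixes $x$, changes the sign of $\xi$, and conjugates $N_0^{-1}P^{(1)}$ and $\Lambda$ by $\sigma_3$. This gives the same expansion for $|w|<1$.
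\end{proof}

\subsection{Legendre Model Problem}

As $\beta\to\infty$, the poles of $L$ and $U$ accumulate on the imaginary $x$-axis. We deal with all of them at once. In this subsection a dot denotes $\partial_t$. Put
\[
a=\frac\pi\beta,\qquad V(t)=\frac{a^2}{4\sinh^2at},\qquad\eta(t)=\int_t^\infty V(s)\,ds=\frac a{2(e^{2at}-1)},
\]
and note that $4\eta^2\le V\le1/(4t^2)$. With the Legendre functions $\mathrm P$ and $\mathrm Q$, define
\[
\phi(x)=\sqrt{\frac{\sinh at}a}\,\mathrm P_{-\frac12-\frac{\ic x}a}(\cosh at),\qquad
f(x)=\frac1{\pi\ic}\sqrt{\frac{\sinh at}a}\,\mathrm Q_{-\frac12-\frac{\ic x}a}(\cosh at).
\]
We use the following classical facts \cite[Chapter 7]{Leb}. Both functions solve $\ddot F+(x^2+V)F=0$. The function $\phi$ is even and entire in $x$, and $f$ is analytic off the points $-\ic a(n+\frac12)$, $n\geq0$. The Wronskian and the relation $\mathrm Q_\gamma-\mathrm Q_{-\gamma-1}=\pi\cot(\pi\gamma)\mathrm P_\gamma$ read
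\begin{equation}\label{leg}
\phi\dot f-\dot\phi f=\frac\ic\pi,\qquad f(x)-f(-x)=h\,\phi(x).
\end{equation}
Further, $f=A(x)e^{\ic xt}m(x,t)$, where
\[
A(x)=\frac{\Gamma(\frac12-\frac{\ic x}a)}{\ic\sqrt{2\pi a}\;\Gamma(1-\frac{\ic x}a)},\qquad
m={}_2F_1\Big(\frac12,\frac12;1-\frac{\ic x}a;\frac1{1-e^{2at}}\Big),
\]
and $A(x)A(-x)=-h/(2\pi x)$. Finally, Mehler's integral gives
\begin{equation}\label{mehler}
|\phi|=\Big|\frac1\pi\int_{-t}^t\frac{\sqrt{a\sinh at}\;e^{\ic xs}\,ds}{\sqrt{2\cosh at-2\cosh as}}\Big|
\le\frac{e^{t|\im x|}}\pi\int_{-t}^t\sqrt{a+\frac1{t-|s|}}\,ds .
\end{equation}

For $\im x>0$ define
\[
H(x)=\mat{\phi-f}{f}{\dot\phi-\dot f}{\dot f}e^{\ic tx\sigma_3},\qquad d_\infty(x)=\frac{e^{-\pi\ic/4}}{\sqrt{2\pi x}\,A(x)}.
\]
For $\im x<0$ put $H(x)=H(-x)\jj$ and $d_\infty(x)=1/d_\infty(-x)$. By \eqref{leg}, $\det H=\ic/\pi$ and
\[
\big(\phi-f(x),\ f(x)\big)\mat h{1+h}{h-1}h=\big(-f(-x),\ \phi-f(-x)\big).
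\]
The last identity says that $H(x-\ic0)=H(x+\ic0)J(x)$ on $\R$. With the principal branch of the root, let
\[
B(x)=\frac1{\sqrt{2\pi x}}\mat11{-\ic x}{\ic x}e^{\pi\ic\sigma_3/4}.
\]

\begin{lemma}\label{lem:leg}
On $\partial\D_\ic$, with $\Lambda$ evaluated from outside $\D_\ic$, we have uniformly in $a>0$
\[
H\Lambda=B\Big(I-\frac\eta{2\ic x}\sigma_3+\OO\big(V(t/2)+e^{-t/4}\big)\Big)d_\infty^{\sigma_3}.
\]
\end{lemma}

\begin{proof}
For $\im x<0$ we have $B(x)=B(-x)\jj$ and $U(x)^{-1}=\jj^{-1}L(-x)\jj$. It therefore suffices to consider $\im x>0$. There the columns of $Bd_\infty^{\sigma_3}$ are $(2\pi xA)^{-1}(1,-\ic x)^T$ and $A\,(1,\ic x)^T$.

We first estimate $m$ for $\frac12\le|x|\le1$ and $-\frac\pi4\le\arg x\le\frac{5\pi}4$. Choose $\vartheta=\pm\pi/3$ so that $\im(xe^{\ic\vartheta})\geq\frac18$. The function $m$ is analytic in $\re t>0$, tends to $1$ exponentially as $\re t\to\infty$, and solves $\ddot m+2\ic x\dot m=-Vm$. Integration along the ray $t+e^{\ic\vartheta}\R_+$ gives
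\[
\dot m=\int_t^\infty e^{2\ic x(s-t)}Vm\,ds,\qquad m=1+\frac1{2\ic x}\int_t^\infty Vm\,ds-\frac{\dot m}{2\ic x}.
\]
The same formulas hold at every point of the ray. Since $|V(s)|\le V(\re s)$, the integral of $|V|$ over the ray is at most $2\eta\le1/(2t)$. Hence $m=1+\OO(\eta)$ on the ray, and then
\begin{equation}\label{m}
m=1+\frac\eta{2\ic x}+\OO(V),\qquad\dot m=\OO(V).
\end{equation}
This proves the claim for the second column.

On the vertical sides of $\Pi$ we have $\Lambda=L$. The first column of $HL$ is $e^{\ic tx}(F,\dot F)^T$, where
\[
F=\phi-\frac{f(x)}h=-\frac{f(-x)}h=\frac{e^{-\ic xt}m(-x,t)}{2\pi xA(x)} ,
\]
and \eqref{m} applies at $-x$.

On the top side, $\im x=\frac12$ and $\Lambda=I$. By the Wronskian relation,
\[
\frac\phi f\Big|_t=\frac\phi f\Big|_{t/2}-\frac\ic{\pi A^2}\int_{t/2}^t\frac{e^{-2\ic xs}}{m(x,s)^2}\,ds .
\]
Here $|e^{-2\ic xs}|=e^s$, and $A=\OO((1+a)^{-1/2})$ by Stirling's formula. So \eqref{mehler} bounds the first term on the right by $\OO(te^{t/2}|A|^{-2})$. Integrating the second term by parts and using \eqref{m}, we get
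\[
\phi-f=\frac{e^{-\ic xt}}{2\pi xA}\Big(\frac1m+\OO\big(V(t/2)+e^{-t/4}\big)\Big).
\]
The identity $\dot\phi-\dot f=(\phi-f)\dot f/f-\ic/(\pi f)$ gives the same expression, multiplied by $-\ic x$, for the derivative. Since $1/m=1-\eta/(2\ic x)+\OO(V)$, the proof is complete.
\end{proof}

\subsection{Local Parametrices at $w=\pm\ic$}

On $\R$ we have $d_\infty(x-\ic0)=d_\infty(x+\ic0)|h|$. Moreover, $\ln d_\infty$ is $\OO(1/x)$ at infinity and has a logarithmic singularity at $0$. Hence $d_\infty$ is given by the same integral as $d_0$, taken over $\R$, and
\[
\frac{d_0}{d_\infty}=\exp\Big(\frac x{\pi\ic}\int_1^\infty\frac{\ln\tanh\beta s}{s^2-x^2}\,ds\Big).
\]
Thus $\ln(d/d_\infty)$ is analytic in $\overline\Pi$, vanishes at $x=0$, and is $\OO(\kk)$. Define
\[
P^{(\ic)}=YH,\qquad Y=N_0\,(d/d_\infty)^{\sigma_3}B^{-1}.
\]
In $\D_\ic$ the roots $\sqrt{w^2+1}$ and $\sqrt x$ have the same cut. So, up to a nonvanishing analytic scalar factor, $Y$ equals
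\[
\frac1x\mat w1{-1}w\,(d/d_\infty)^{\sigma_3}\,e^{-\pi\ic\sigma_3/4}\mat{\ic x}{-1}{\ic x}1 .
\]
The matrix product vanishes at $w=\ic$, because $e^{-\pi\ic\sigma_3/4}(-1,1)^T$ is a multiple of $(\ic,1)^T$. Hence $Y$ is analytic in $\D_\ic$, and $P^{(\ic)}$ has the required properties. By Lemma~\ref{lem:leg}, on $\partial\D_\ic$
\begin{equation}\label{matchi}
\begin{gathered}
P^{(\ic)}(P^{(gl)})^{-1}=I+E_2+\OO\big(e^{\OO(\kk)}(V(t/2)+e^{-t/4})\big),\\
E_2=-\frac\eta{2\ic x}N_0\sigma_3N_0^{-1}.
\end{gathered}
\end{equation}
The error term is $\OO(t^{-2})$. Indeed, if $\beta\geq1$ then $\kk=\OO(1)$ and $V(t/2)\le t^{-2}$. If $\beta\le1$ then $V(t/2)=\OO(e^{-\pi t})$, since $V$ decreases in $a$, while $\kk\le t^{1/2}$.

\section{Small Norm Problem}

\subsection{Integral Representation}

Let $R=M(P^{(w_0)})^{-1}$ in $\D_{w_0}$ for $w_0\in\{\pm1,\pm\ic\}$, and let $R=M(P^{(gl)})^{-1}$ elsewhere. There is no jump on $S^1$, so $R$ solves the following problem.

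\begin{RHP}\label{rhpR}
Find a $2\times2$ matrix function $R(w)$ such that
\begin{enumerate}
\item $R$ is analytic and bounded in $\C\setminus\Sigma$;
\item $R_+=R_-(I+E)$ on $\Sigma$, where $I+E=P^{(w_0)}(P^{(gl)})^{-1}$ on $\partial\D_{w_0}$, and $I+E=P^{(gl)}_-(P^{(gl)}_+)^{-1}$ on the rest of $\Sigma$;
\item $R(w)=I+w^{-1}R_1+\OO(w^{-2})$ as $w\to\infty$.
\end{enumerate}
\end{RHP}

Set $E_1=E_3=0$ on $\partial\D_\ic$. Extend the $E_k$ to $\partial\D_{-1}$ and $\partial\D_{-\ic}$ by $E_k(w)=\sigma_1E_k(-w)\sigma_1$, and by zero to the rest of $\Sigma$. By \eqref{lens}, Lemma~\ref{lem:match1} and \eqref{matchi},
\[
E=E_1+E_2+E_3+\OO(\lambda^4),\qquad E_k=\OO(\lambda^k),
\]
uniformly on $\Sigma$. Let $\mathcal C$ be the Cauchy operator of $\Sigma$. The contour depends only on $\eps$, and $\mathcal C_-$ is bounded on $L^2(\Sigma)$. Therefore
\begin{equation}\label{neumann}
R=I+\mathcal C(R_-E),\qquad R_-=I+\mathcal C_-E+\mathcal C_-\big((\mathcal C_-E)E\big)+\cdots,
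\end{equation}
where the series converges geometrically in $L^2(\Sigma)$, and $R_1=-\frac1{2\pi\ic}\int_\Sigma R_-E\,dw$.

The terms are computed by residues. Suppose a density is supported on the curves $\partial\D_{w_0}$ and extends meromorphically inside, with poles only at the centers. Then its Cauchy transform outside the four domains is the sum of the principal parts. Inside each domain it is that sum minus the density.

Introduce the functions $u=(\tilde p+\tilde q)/(2\alpha)$ and $v=(\tilde p-\tilde q)/(2\alpha)$ of $x$. By \eqref{N0}, for $w=e^\theta\in\D_1$,
\[
E_1=\frac1{2\sinh(\theta/2)}\Big(\frac{u(x)}{\cosh\theta}\,\sigma_3+u(x)\tanh\theta\;\sigma_1+v(x)\,\jj\Big),\qquad x=\cosh\theta .
\]
From now on $u,v,u_x,v_x$ denote the values of these functions and their $x$-derivatives at $x=1$. They are $\OO(\lambda)$ by \eqref{slow}. The residue of $E_1$ at each of $\pm1$ is $u\sigma_3+v\jj$. So in $\D_1$
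\begin{equation}\label{CE1}
\begin{aligned}
\mathcal CE_1&=\frac{u\sigma_3+v\jj}{\sinh\theta}-E_1\\
&=-u\sigma_1+\theta\Big[\Big(\frac{3u}8-\frac{u_x}2\Big)\sigma_3-\Big(\frac v8+\frac{v_x}2\Big)\jj\Big]+\OO(\theta^2).
\end{aligned}
\end{equation}

\subsection{Asymptotic Analysis of $\partial_t\ln\chi$}

Let $b$ be a negative power of $t$ times a power of $\kk$. We call a function \emph{oscillatory of size $b$} if it has the form $\sum_{0<|j|\le3}F_j(t)e^{\ic j\Theta}$ with $|F_j|+t|F_j'|=\OO(b)$. We have $\Theta'=2-\vk/t\geq1$ and $0\le\Theta''\le1/t$. One integration by parts shows that the integral of such a function over $[t,\infty)$ converges and is $\OO(b)$.

\begin{lemma}\label{lem:t}
There is a function $\Upsilon$, oscillatory of size $\lambda^3$, such that
\[
\partial_t\ln\chi=\ell+\frac{2\vk^2}{4t-\vk}-\eta+2\ic(u+uv)+\Upsilon+\OO(\lambda^4).
\]
\end{lemma}

\begin{proof}
We have $M_1=N_1+R_1$. By \eqref{dt} and \eqref{N1}, it remains to compute $\ic[R_1]_{11}$. Give $E_k$ the weight $k$ and sort the terms of $R_-E$ by total weight. The terms of weight at least $4$ and the remainders contribute $\OO(\lambda^4)$. If a term has residue $\mathsf X$ at $w_0$, it has residue $-\sigma_1\mathsf X\sigma_1$ at $-w_0$. This pair contributes $\tr(\mathsf X\sigma_3)$ to $[R_1]_{11}$.

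\emph{Weight $1$.} The term $E_1$ contributes $2u$.

\emph{Weight $2$.} By \eqref{CE1}, the residue of $(\mathcal C_-E_1)E_1$ at $1$ is $-u\sigma_1(u\sigma_3+v\jj)$. It contributes $2uv$. For $E_2$ we use $\tr(N_0\sigma_3N_0^{-1}\sigma_3)\,dw=2\tanh\theta\,dw=2w\,dx/x$. The points $\pm\ic$ contribute
\[
\ic\eta\operatorname*{res}_{w=\ic}\frac{w\,dx}{x^2}=\ic\eta .
\]
At $w=1$ we write $w=x+\sinh\theta$. The part with $\sinh\theta$ has no residue, by parity in $\theta$. Since $x-1$ has a double zero, the points $\pm1$ contribute
\[
2\operatorname*{res}_{x=1}\frac{\nu^3\,dx}{\xi^4}=\frac12\,\partial_x\big(\nu^3\alpha^{-4}\big)\Big|_{x=1}=\OO\Big(\frac{\kk^2}{t^2}+\frac{\kk^4}{t^3}\Big)=\OO(\lambda^4).
\]

\emph{Weight $3$.} Every term contains the matrix $W$ once or three times, so it involves only $e^{\pm\ic\Theta}$ and $e^{\pm3\ic\Theta}$. By \eqref{slow} and the bound $|E_2|+t|\partial_tE_2|=\OO(\lambda^2)$, the sum of these terms is oscillatory of size $\lambda^3$.
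\end{proof}

\subsection{Asymptotic Analysis of $\partial_\beta\ln\chi$}

\begin{lemma}\label{lem:beta}
As $t\to\infty$, uniformly for $\beta$ in compact subsets of $(0,\infty)$,
\[
\partial_\beta\ln\chi=\partial_\beta\Big(\ell t+\frac{\vk^2}2\ln t+C(\beta)\Big)+o(1).
\]
\end{lemma}

\begin{proof}
In this regime $t\lambda^3\to0$. All functions below are evaluated at $w=1$, from the side $|w|>1$. Functions of $x$ have zero $w$-derivative there, while $\xi=0$ and $\xi'=\alpha$. So \eqref{P1}, \eqref{ode} and \eqref{N0} give exactly
\[
(P^{(1)})'(P^{(1)})^{-1}=-\tfrac12\jj+\alpha N_0\mat0{-\tilde p}{\tilde q}0N_0^{-1}=-\tfrac12\jj-\alpha^2(v\sigma_3+u\jj).
\]
By \eqref{neumann}, $R^{-1}R'$ equals the square bracket in \eqref{CE1} up to $\OO(\lambda^2)$. The matrix $M'M^{-1}$ is conjugate to the sum of these two matrices. Since $\frac12\tr[(a_1\sigma_3+a_2\jj)^2]=a_1^2-a_2^2$, the identity \eqref{scal} becomes
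\[
(\beta\partial_\beta+t\partial_t)\ln\chi=\alpha^4(v^2-u^2)-\alpha^2(u+uv)+\alpha^2(vu_x-uv_x)-\tfrac14+\OO(t\lambda^3).
\]
We have $\alpha^2=-2\ic t+\ic\vk/2$ and
\[
\alpha^2(u^2-v^2)=\tilde p\tilde q=\nu=\ic\vk,\qquad\alpha^2(vu_x-uv_x)=\frac\nu2\,\partial_x\ln\frac{\tilde q}{\tilde p}.
\]
Lemma~\ref{lem:t} gives $t\partial_t\ln\chi=\ell t+\vk^2/2+2\ic t(u+uv)+o(1)$. When we subtract, the oscillatory terms cancel:
\begin{equation}\label{db}
\beta\partial_\beta\ln\chi=-(2\vk+\ell)t-\frac14+\frac\nu2\,\partial_x\ln\frac{\tilde q}{\tilde p}+o(1).
\end{equation}

For real $x$ near $1$ we can write $S(x)=2\int_0^{1/x}\frac{\nu(x)-\nu(xs)}{1-s^2}ds$. Hence, by \eqref{nu},
\[
S'(1)=-\nu'(1)-\frac2{\pi\ic}\int_0^1\frac{\rho(\beta s)-\rho(\beta)}{1-s^2}\,ds .
\]
Let $\psi=\Gamma'/\Gamma$. From \eqref{pt} and $(1-h)/(1+h)=e^{-2\beta x}$ we obtain
\begin{multline}\label{four}
\frac\nu2\,\partial_x\ln\frac{\tilde q}{\tilde p}=-\ic\beta\vk-\nu\nu'\ln(8t)+\frac{\nu\nu'}2\big(\psi(1+\nu)+\psi(1-\nu)-2\big)\\
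-\frac{2\vk}\pi\int_0^1\frac{\rho(\beta s)-\rho(\beta)}{1-s^2}\,ds+\OO(t^{-1}).
\end{multline}
Now $\nu'(1)=\beta\partial_\beta(\ic\vk)$, $\partial_\beta(\beta\ell)=-2\vk$, and
\[
\frac d{d\nu}\ln\big(G(1+\nu)G(1-\nu)\big)=\nu\big(\psi(1+\nu)+\psi(1-\nu)-2\big).
\]
So the four terms in \eqref{four} are obtained by applying $\beta\partial_\beta$ to $\ic\beta\ell/2$, to $\frac12\vk^2\ln(8t)$, to $\ln|G(1+\ic\vk)|$, and to the last term of \eqref{C}, respectively. The first two terms in \eqref{db} equal $\beta\partial_\beta(\ell t-\frac14\ln\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\emph{Step 1: integration in $t$.} At $x=1$ we have
\[
|\Gamma(1+\ic\vk)|^2=\frac{2\pi\vk h}{1-h^2},\qquad1\pm h=e^{\pm\beta}\sqrt{1-h^2}.
\]
Thus \eqref{pt}, \eqref{S} and \eqref{Theta} give there
\[
\frac{\tilde p}\alpha=-\sqrt{\frac\vk{2T}}\,e^{\beta-\ic\Theta+\varrho},\qquad\frac{\tilde q}\alpha=\sqrt{\frac\vk{2T}}\,e^{-\beta+\ic\Theta-\varrho}.
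\]
It follows that $2\ic u-\partial_t\big[\sqrt{\vk/(2t)}\cos(\Theta+\ic\beta)\big]$ is oscillatory of size $\kk^{5/2}t^{-3/2}$. Also, $uv=(\tilde p^2-\tilde q^2)/(4\alpha^2)$ is oscillatory of size $\lambda^2$. Furthermore,
\[
\eta=\frac14\,\partial_t\ln\big(1-e^{-2\pi t/\beta}\big),\qquad\frac{2\vk^2}{4t-\vk}=\frac{\vk^2}{2t}+\frac{\vk^3}{8t^2}+\OO(\lambda^4).
\]
Condition \eqref{range} persists when $t$ increases, so we may integrate the error terms of Lemma~\ref{lem:t} over $[t,\infty)$. Each contributes $\OO(\kk^2t^{-1+\eps})$. Hence $\ln\chi$ equals the exponent in \eqref{main}, with $C(\beta)$ replaced by some number $\tilde C(\beta)$.

\emph{Step 2: dependence on $\beta$.} Integrate Lemma~\ref{lem:beta} over a compact interval of $\beta$ and let $t\to\infty$. This shows that $c_*=\tilde C(\beta)-C(\beta)$ does not depend on $\beta$. It remains to prove that $e^{c_*}=1$.

\emph{Step 3: zero temperature.} Fix $t\geq t_0$ and let $\beta\to\infty$ in the uniform formula of Step 1. Then $\vk\to0$, $\beta\ell\to-\pi/4$, and the integral in \eqref{C} tends to $0$. By Lemma~\ref{lem:apriori}(b),
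\begin{equation}\label{T0}
(\ic t)^{1/4}\chi_\infty(t)=e^{c_0+c_*}\big(1+\OO(t^{-1/2})\big),\qquad t\to+\infty .
\end{equation}
For $t=-\ic s$ with $s>0$ and $g\equiv1$, the kernel $K_t$ is the sine kernel $\frac{\sin s(z-w)}{\pi(z-w)}$. The Widom--Dyson formula, proved in \cite{Kra,Ehr}, states that in this case
\[
\ln\det(\mathcal I-\mathcal K_{-\ic s})=-\tfrac12s^2-\tfrac14\ln s+c_0+o(1),\qquad s\to+\infty .
\]
Thus $(\ic t)^{1/4}\chi_\infty(t)\to e^{c_0}$ along the negative imaginary axis.

To compare the two limits we bound $\chi_\infty$ between the two rays. For $\beta\geq1$ we have
\[
\vk<1,\qquad\ell\le-2\vk,\qquad\frac{2\pi/\beta}{1-e^{-2\pi t/\beta}}\le2\pi+\frac1t .
\]
Steps 1 and 2 therefore give $|\chi_\beta(t)|\le A_0$ for $t\geq t_0$, with $A_0$ independent of $\beta\geq1$. By Lemma~\ref{lem:apriori}(a) and (b), we may enlarge $A_0$ so that this holds on all of $\R$. By Lemma~\ref{lem:apriori}(c), it then holds on $\R-\ic\beta$. Since $\chi_\beta$ has finite order, the Phragm\'en--Lindel\"of principle extends the bound to the strip between these lines. Letting $\beta\to\infty$, we get $|\chi_\infty|\le A_0$ in the lower half-plane.

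So $(\ic t)^{1/4}\chi_\infty(t)$ grows at most polynomially in the fourth quadrant and is bounded on its sides. Hence it is bounded in the quadrant. By Lindel\"of's theorem \cite[\S5.64]{Tit}, if a bounded analytic function in a sector has limits along both sides, then these limits are equal. Comparing with \eqref{T0} gives $e^{c_*}=1$. \qed

\subsection{Proof of Theorem~\ref{thm1}}

The bound $\mathcal R(t)=\OO(t^{-1+\eps})$ follows from Theorem~\ref{thm2}. For the full expansion we fix $\beta$ and let constants depend on it. By \eqref{lens} and \eqref{matchi}, $E$ is exponentially small off $\partial\D_{\pm1}$. The functions $T/t$ and $\varrho$ are analytic in $(x,1/t)$ near $\{|x-1|\le r\}\times\{0\}$. So \eqref{exact}, \eqref{olver} and \eqref{pt} give on $\partial\D_1$, for every $n$,
\[
E=\sum_{k=1}^{n-1}t^{-k/2}\mathcal A_k+\OO(\lambda^n).
\]
For even $k$ the matrix $\mathcal A_k$ is independent of $t$. For odd $k$,
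\[
\mathcal A_k=\mathcal A_k^+\,t^{\nu(x)-\ic\vk}e^{-\ic\Theta}+\mathcal A_k^-\,t^{\ic\vk-\nu(x)}e^{\ic\Theta},
\]
with $\mathcal A_k^\pm$ independent of $t$. All these matrices are meromorphic in $\overline{\D_1}$, with a pole only at $w=1$.

Insert this into \eqref{neumann} and evaluate each term by residues. The Taylor coefficients of $t^{\pm(\nu(x)-\ic\vk)}$ at $w=1$ are polynomials in $\ln t$. Hence $\partial_t\ln\chi-\ell$ has an asymptotic expansion in the functions
\[
t^{-k/2}(\ln t)^l\,e^{\ic j\Theta},\qquad k\geq1,\quad|j|\le k,\quad j\equiv k\ (\mathrm{mod}\ 2),
\]
with finitely many $l$ for each $k$. By Lemma~\ref{lem:t}, the only term with $j=0$ and $k=2$ is $\vk^2/(2t)$. The integral over $[t,\infty)$ of every other term has an expansion of the same form. For $j=0$ this follows by direct integration, and for $j\neq0$ by repeated integration by parts. The constant and the terms with $k=1$ were identified in Theorem~\ref{thm2}. \qed

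\begin{thebibliography}{KKMST09}

\bibitem[Ber10]{Ber} M. Bertola, The dependence on the monodromy data of the isomonodromic tau function, \emph{Comm. Math. Phys.} 294 (2010), 539--579.

\bibitem[BDIK17]{BDIK} T. Bothner, P. Deift, A. Its, I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential II, \emph{Oper. Theory Adv. Appl.} 259 (2017), 213--234.

\bibitem[Dei99]{Deift} P. Deift, Integrable operators, \emph{Amer. Math. Soc. Transl. Ser. 2} 189 (1999), 69--84.

\bibitem[DZ94]{DZ} P. Deift, X. Zhou, Long-time asymptotics for the autocorrelation function of the transverse Ising chain at the critical magnetic field, in \emph{Singular Limits of Dispersive Waves}, Plenum, 1994, 183--201.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[Ehr06]{Ehr} T. Ehrhardt, Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel, \emph{Comm. Math. Phys.} 262 (2006), 317--341.

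\bibitem[Gam26]{Gam} O. Gamayun, Finite temperature Fredholm determinants for dynamical correlation functions, arXiv:2610.18750.

\bibitem[GKM26]{GKM} F. G\"ohmann, K. K. Kozlowski, M. D. Minin, Asymptotic analysis of a Fredholm determinant occurring in the description of the dynamical correlation functions of the Lieb--Liniger Bose gas, arXiv:2608.16727.

\bibitem[GKS19]{GKS} F. G\"ohmann, K. K. Kozlowski, J. Suzuki, Late-time large-distance asymptotics of the transverse correlation functions of the XX chain in the space-like regime, arXiv:1908.11555.

\bibitem[HMNY26]{HMNY} N. Hout, K. Miyahara, D. Newland, M. Yattselev, Long-time asymptotics of the autocorrelation function of the transverse Ising chain at the critical magnetic field Revisited, arXiv:2606.24830.

\bibitem[IIKS90]{IIKS90} A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} 4 (1990), 1003--1037.

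\bibitem[IIKS93]{IIKS93} A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, Temperature correlations of quantum spins, \emph{Phys. Rev. Lett.} 70 (1993), 1704--1706.

\bibitem[KKMST09]{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, V. Terras, Riemann--Hilbert approach to a generalised sine kernel and applications, \emph{Comm. Math. Phys.} 291 (2009), 691--761.

\bibitem[Koz11]{Koz} K. K. Kozlowski, Riemann--Hilbert approach to the time-dependent generalized sine kernel, \emph{Adv. Theor. Math. Phys.} 15 (2011), 1655--1743.

\bibitem[Kra04]{Kra} I. Krasovsky, Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle, \emph{Int. Math. Res. Not.} (2004), no. 25, 1249--1272.

\bibitem[Leb72]{Leb} N. N. Lebedev, \emph{Special Functions and Their Applications}, Dover, 1972.

\bibitem[MPS83]{MPS} B. M. McCoy, J. H. H. Perk, R. E. Shrock, Time-dependent correlation functions of the transverse Ising chain at the critical magnetic field, \emph{Nuclear Phys. B} 220 (1983), 35--47.

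\bibitem[PAY09]{PAY} J. H. H. Perk, H. Au-Yang, New results for the correlation functions of the Ising model and the transverse Ising chain, arXiv:0901.1931.

\bibitem[Sac11]{Sachdev} S. Sachdev, \emph{Quantum Phase Transitions}, 2nd ed., Cambridge University Press, 2011.

\bibitem[Tit39]{Tit} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem[ZNIG21]{ZNIG} Yu. Zhuravlev, E. Naichuk, N. Iorgov, O. Gamayun, Large time and long distance asymptotics of the thermal correlators of the impenetrable anyonic lattice gas, arXiv:2110.06860.

\end{thebibliography}

\end{document}
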